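\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Jump}{\operatorname{Jump}}
\newcommand{\Union}{\operatorname{Union}}

\title{A Simpler Way Below Square-Root Space\\ for Longest Increasing Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Kiyomi recently proved that a longest increasing subsequence (LIS) of a read-only sequence can be found deterministically in ${\rm O}(n^{2+\varepsilon})$ time with ${\rm O}(\sqrt n/2^{\delta\sqrt{\log n}})$ bits, where $\varepsilon>0$ is arbitrary and $\delta>0$ depends on $\varepsilon$. We give a shorter, self-contained proof. It rests on one identity for patience-sorting piles, which leads to a recursion on ranks alone. The algorithm finds the LIS length in ${\rm O}(n^{3/2+\varepsilon})$ time, so plain backtracking is fast enough to output a subsequence. An optional refinement reduces the output time to ${\rm O}(n^{3/2+\varepsilon})$ as well.
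\end{abstract}

\section{Introduction}
In the longest increasing subsequence (LIS) problem, we are given keys $a_1,\ldots,a_n$ and seek as many positions as possible along which the keys strictly increase. The \emph{rank} of a position is the greatest length of an increasing subsequence that ends there, and the positions of equal rank form a \emph{pile}. Patience sorting~\cite{aldous,fredman} finds all ranks in ${\rm O}(n\log n)$ time by remembering the least key seen so far in each pile. This may take linear space. At the other extreme, Savitch's method~\cite{savitch} needs only ${\rm O}(\log^2 n)$ bits, but its running time is quasipolynomial.

Kiyomi et al.~\cite{lis} achieved polynomial time with ${\rm O}(\sqrt n\log n)$ bits. They observed that patience sorting can be restarted from a single pile, and that among any $s$ consecutive piles there is one of size at most $n/s$. Following $s$ piles at once and storing the smallest costs ${\rm O}(s+n/s)$ words, which explains the square root. Their question of whether ${\rm o}(\sqrt n)$ space suffices for polynomial time was settled by Matsumoto and Kiyomi~\cite{mk}, whose proof is the only earlier one we know.

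That proof has four layers. An outer loop moves between small piles, recovering their members by binary searches on pile tops. The tops come from a recursion on input intervals, whose subproblems carry an artificial prefix, a key threshold and shifted ranks. The leaves of this recursion run a second small-pile algorithm. Finally, a divide-and-conquer procedure outputs an LIS by intersecting streams of forward and backward piles.

\paragraph{Our results.}
We prove the main theorem of~\cite{mk} with one scanning routine, one recursion and an outer loop. The recursion never divides or alters the input sequence, and its base case just prints its argument. It produces whole piles, so no search for their members is required. This also saves a factor of about $\sqrt n$ in the time for the length, which allows us to output an LIS by ordinary backtracking.

\paragraph{Technical overview.}
Take $s$ slightly below $\sqrt n$, so that $n\le Fs^2$ for a small factor $F$, and group the ranks into windows of width $s$. The smallest pile of a window may not fit in memory, but it consists of at most $F$ blocks of size $s$. To advance through several windows, we go halfway, cut the pile found there into blocks, and advance each block separately to the window just before the target. One scan of the union of the results gives the smallest pile of the target window. Fewer than $F$ windows have a smallest pile that is too large to store. Hence we never need to advance through more than $F$ windows at once, and the recursion has depth ${\rm O}(\log F)$ and branching factor ${\rm O}(F^3)$.

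Several ingredients are borrowed. Restarting from a small pile is due to~\cite{lis}. Storing sparse layers and bridging the gaps by a blockwise recursion goes back to Barnes et al.~\cite{bbrs}. Such a recursion was used for longest common subsequence in~\cite{lcs} and for LIS in~\cite{mk}, whose two-level plan and choice of $s$ we keep. Compressing a union of summaries is the merge-and-reduce pattern familiar from coresets~\cite{ahv}. Our contribution is to make the piles themselves the objects of the recursion (Lemma~\ref{lem:block}).

\begin{theorem}[Main theorem; first proved in~\cite{mk}]\label{thm:main}
Let $\varepsilon>0$ be fixed. For some constant $\delta>0$, there are deterministic algorithms that, given a read-only sequence of $n$ keys, compute its LIS length and write an LIS in input order to a write-only output. Both take ${\rm O}(n^{2+\varepsilon})$ time, and their working space in bits is
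\[
{\rm O}\left(\frac{\sqrt n}{2^{\delta\sqrt{\log n}}}\right)={\rm o}(\sqrt n).
\]
\end{theorem}
This follows from Theorems~\ref{thm:length} and~\ref{thm:output} with any rational $c>0$ satisfying $12c^2<\varepsilon$ and any $\delta\in(0,c)$.

\section{Model and notation}
We use the model of~\cite{mk}. The input allows random access, keys are integers of ${\rm O}(\log n)$ bits, and operations on words of $\Theta(\log n)$ bits take constant time. Only working memory is counted. Keys may repeat. Since we only compare keys, we can store them by their positions. Logarithms have base two.

Fix a rational $c>0$. Let $F$ be a power of two with $\log F=2c\sqrt{\log n}+{\rm O}(1)$, and let $s=\lceil\sqrt{n/F}\,\rceil$. Then
\[
n\le Fs^2,\qquad F=n^{{\rm o}(1)},\qquad s=\Theta\bigl(\sqrt n/2^{c\sqrt{\log n}}\bigr).
\]
We assume that $n$ is large enough that $F\ge2$ and $F^2s\le n$. Shorter inputs are solved by ordinary patience sorting.

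\paragraph{Seeds and piles.}
Add a position $0$ with key $a_0=-\infty$, and write $p\prec q$ if $p<q$ and $a_p<a_q$. A \emph{seed} is a pair $(q,k)$ of a position and an integer \emph{label}. It stands for a subsequence of length $k$ ending at $q$. For a set $X$ of seeds, define the ranks and piles of $X$ by
\begin{align*}
L_X(q)&=\max\{k+r : (q_0,k)\in X,\ q_0\prec q_1\prec\cdots\prec q_r=q,\ r\ge0\},\\
P_k(X)&=\{(q,k):L_X(q)=k\},
\end{align*}
where $\max\emptyset=-\infty$. The set $X_0=\{(0,0)\}$ gives the usual ranks, which we denote by $L(q)$. By definition,
\begin{equation}\label{eq:union}
L_{X\cup Y}=\max(L_X,L_Y).
\end{equation}

\paragraph{Windows.}
For $j\ge0$, \emph{window} $j$ consists of the integers $k$ with $(j-1)s<k\le js$. A set of seeds \emph{lies in} a window if all its labels do. Thus $X_0$ lies in window $0$. If $X$ lies in window $i$, put $S_i(X)=X$. For $j>i$, let $S_j(X)$ be the smallest of the piles $P_k(X)$ with $k$ in window $j$, taking the least $k$ in case of a tie. This pile may be empty.

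Write $X\equiv_jY$ if $\max(L_X(q),js)=\max(L_Y(q),js)$ for all $q$. In other words, $X$ and $Y$ have the same piles in all windows after window $j$. This equivalence relation implies $\equiv_{j'}$ for every $j'\ge j$, and by~\eqref{eq:union} it is preserved under unions.

\section{Restarting from a small pile}
We first restate and prove the two tools of~\cite{lis} in terms of seeds. The first says that one pile determines all later piles (compare~\cite[Lemma~2]{mk}).

\begin{lemma}\label{lem:restart}
Let $X$ lie in window $i$, and let $j\ge i$. Then $S_j(X)\equiv_jX$. If $j>i$, then $|S_j(X)|\le Fs$.
\end{lemma}
\begin{proof}
The case $j=i$ is trivial, so let $j>i$ and $Y=S_j(X)=P_k(X)$. The $s$ piles of window $j$ use disjoint sets of positions. None uses position $0$, which has no predecessor. Hence $|Y|\le n/s\le Fs$.

Concatenating chains shows that $L_Y\le L_X$. Now suppose that $L_X(q)>js$, and take a seed $(q_0,k_0)\in X$ and a chain $q_0\prec\cdots\prec q_r=q$ with $k_0+r=L_X(q)$. Each $q_u$ has rank exactly $k_0+u$, since a higher rank would raise that of $q$. As $k_0<k<k_0+r$, some $(q_u,k)$ belongs to $Y$. The rest of the chain gives $L_Y(q)\ge L_X(q)$.
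\end{proof}

The second tool is truncated patience sorting, here started from seeds whose labels may differ. A capped recurrence with prescribed starting values also appears in~\cite{km}.

\begin{lemma}\label{lem:scan}
Let $X$ lie in window $j-1$. There is a \emph{scan} that reads $X$ once in order of position and lists all pairs $(q,L_X(q))$ with $L_X(q)$ in window $j$, using ${\rm O}((n+|X|)\log n)$ time and ${\rm O}(s)$ words. Two scans suffice to print $S_j(X)$.
\end{lemma}
\begin{proof}
Put $\lambda(q)=\min(L_X(q),js+1)$. This function has at most $2s+1$ finite values, namely $(j-2)s+1,\ldots,js+1$, and it satisfies
\[
\lambda(q)=\min\Bigl(js+1,\ \max\bigl(\{k:(q,k)\in X\}\cup\{\lambda(p)+1:p\prec q\}\bigr)\Bigr).
\]
Evaluate this for $q=0,\ldots,n$ in turn. For each of the $2s+1$ values $k$, maintain the \emph{top} $\tau_k$, the least key of a processed position with $\lambda=k$, initially $+\infty$. Then $\max_{p\prec q}\lambda(p)=\max\{k:\tau_k<a_q\}$. A binary tree over the tops, storing the minimum of each subtree, supports this query and the update of a top in ${\rm O}(\log n)$ time. List $(q,\lambda(q))$ whenever $\lambda(q)$ is in window $j$.

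To print $S_j(X)$, count the members of the $s$ piles in one scan and print the smallest pile in another.
\end{proof}

\section{Combining blocks of a pile}
We may cut a pile into parts and advance each part on its own. The parts may arrive at different ranks, and their union may be much larger than the pile we want. Advancing by one more window repairs both defects.

\begin{lemma}\label{lem:block}
Let $X$ lie in window $i$, let $i\le m<j$, and let $C_1,\ldots,C_r$ partition $S_m(X)$. Then
\[
S_j(X)=S_j(Z),\qquad\text{where}\quad Z=S_{j-1}(C_1)\cup\cdots\cup S_{j-1}(C_r).
\]
\end{lemma}
\begin{proof}
Each $C_u$ lies in window $m\le j-1$, and $Z$ lies in window $j-1$. Lemma~\ref{lem:restart}, applied to $X$ and to each $C_u$, gives
\[
X\ \equiv_{j-1}\ C_1\cup\cdots\cup C_r\ \equiv_{j-1}\ Z.
\]
Thus $X$ and $Z$ have the same piles in window $j$.
\end{proof}

\paragraph{Example.}
Take the keys $(5,4,7,6,1,2,3,9,8,10,11)$ and $s=2$, and write $v_k$ for the seed with key $v$ and label $k$. Cut $S_1(X_0)=\{5_1,4_1,1_1\}$ into $C_1=\{5_1,4_1\}$ and $C_2=\{1_1\}$. Then $S_2(C_1)=\{10_4\}$ and $S_2(C_2)=\{3_3\}$. The union $Z=\{3_3,10_4\}$ is not a pile, and it understates the rank of the key $10$. Nevertheless $S_3(Z)=\{10_5\}=S_3(X_0)$.

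\section{Recursive jumps}
\paragraph{Reading a set in blocks.}
Suppose a routine prints a set $Y$ of seeds, in any order and possibly with repetitions. The \emph{blocks} of $Y$ are its consecutive groups of $s$ seeds in lexicographic order; the last may be shorter. We read them by multipass sorting~\cite{mp}. To obtain the next block, run the routine from start to finish, and keep in a balanced search tree the $s$ smallest distinct seeds beyond the previous block. Reading all of $Y$ and detecting its end takes at most $\lceil|Y|/s\rceil+1$ runs. The buffer needs ${\rm O}(s)$ words and ${\rm O}(\log n)$ time per printed seed. Between runs, the routine's own memory is free.

\paragraph{The procedure.}
Let $X$ be a stored set of at most $s$ seeds lying in window $i$, and let $j\ge i$. The following procedure prints $S_j(X)$.
\begin{quote}
\textbf{Procedure} $\Jump(X,i,j)$\\
\hspace*{1em} If $i=j$, print $X$ and return.\\
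\hspace*{1em} Let $Z$ denote the set printed by $\Union(X,i,j)$.\\
\hspace*{1em} Print $S_j(Z)$ by two scans, each reading $Z$ in blocks.

\medskip
\textbf{Routine} $\Union(X,i,j)$\\
\hspace*{1em} $m\gets\lfloor(i+j)/2\rfloor$\\
\hspace*{1em} \textbf{for each} block $C$ of the set printed by $\Jump(X,i,m)$:\\
\hspace*{2em} Run $\Jump(C,m,j-1)$ and pass on what it prints.
\end{quote}
Correctness follows from Lemmas~\ref{lem:scan} and~\ref{lem:block} by induction on $j-i$.

\section{Skipping heavy windows}\label{sec:outer}
Call window $j$ \emph{heavy} if $|S_j(X_0)|>s$. More than $s^2$ input positions have their rank in such a window. Since $n\le Fs^2$, at most $F-1$ windows are heavy.

The outer loop keeps an \emph{anchor} $(i,X)$ with $X=S_i(X_0)$ and $|X|\le s$, starting from $(0,X_0)$. In round $j=1,2,\ldots$, it runs $\Jump(X,i,j)$. Because $X\equiv_iX_0$, this prints $S_j(X_0)$. If at most $s$ seeds are printed, they form the new anchor, with index $j$. Otherwise they are discarded. At the start of round $j$, every window strictly between $i$ and $j$ is heavy, so
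\begin{equation}\label{eq:gap}
1\le j-i\le F.
\end{equation}

The anchor at the start of round $j$ also lets us \emph{list window $j$}, that is, list all pairs $(q,L(q))$ with $L(q)$ in that window. We scan the set printed by $\Jump(X,i,j-1)$, which is $S_{j-1}(X_0)\equiv_{j-1}X_0$. Reading it in blocks takes at most $F+1$ jumps.

\section{Complexity}
\begin{lemma}\label{lem:cost}
If $j-i\le F$, then $\Jump(X,i,j)$ uses ${\rm O}(s\log F)$ words and time at most $T=n^{1+12c^2+{\rm o}(1)}$.
\end{lemma}
\begin{proof}
\textit{Branching factor.} By Lemma~\ref{lem:restart}, every jump prints at most $Fs$ seeds. A run of $\Union$ therefore makes at most $F+1$ calls to read its blocks and at most $F$ calls to advance them, and $|Z|\le F^2s$. Each of the two scans runs $\Union$ at most $F^2+1$ times. Thus a call of $\Jump$ makes at most $2(F^2+1)(2F+1)\le12F^3$ recursive calls.

\textit{Depth.} Both $m-i$ and $j-1-m$ are at most $(j-i)/2$, so the depth is at most $1+\log F$.

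\textit{Time.} The total number of calls is at most
\[
2(12F^3)^{1+\log F}=2^{3(\log F)^2+{\rm O}(\log F)}=n^{12c^2+{\rm o}(1)}.
\]
Charge each call for its two scans and for the buffering of its output. Since $F^2s\le n$, this is ${\rm O}(n\log n)$ per call.

\textit{Space.} A call holds the tops and counters of its scans, a buffer for $Z$ and a buffer for $S_m(X)$, for a total of ${\rm O}(s)$ words. Its recursive calls run one at a time, each to completion.
\end{proof}

From now on, let $t=\lceil n/s\rceil=n^{1/2+{\rm o}(1)}$. Windows $1,\ldots,t$ contain the ranks of all input positions.

\begin{theorem}\label{thm:length}
The LIS length can be found deterministically in $n^{3/2+12c^2+{\rm o}(1)}$ time. The working space in bits is
\begin{equation}\label{eq:space}
{\rm O}(s\log F\log n)={\rm O}\left(\frac{\sqrt n(\log n)^{3/2}}{2^{c\sqrt{\log n}}}\right).
\end{equation}
\end{theorem}
\begin{proof}
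Run rounds $1,\ldots,t$, listing window $j$ at the start of round $j$, and return the largest rank listed. By~\eqref{eq:gap}, Lemma~\ref{lem:cost} applies to every jump. The time is ${\rm O}(tFT)$, and only ${\rm O}(s)$ words are needed outside the jumps.
\end{proof}

\section{Outputting a longest increasing subsequence}
\subsection{Reconstruction by backtracking}
The classical backward walk through the piles~\cite{aldous} completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:output}
An LIS can be written in input order deterministically in $n^{2+12c^2+{\rm o}(1)}$ time, within the space bound~\eqref{eq:space}.
\end{theorem}
\begin{proof}
Start with $q=n+1$ and $a_{n+1}=+\infty$. For $j=t,\ldots,1$, run rounds $1,\ldots,j-1$ from scratch and keep the resulting anchor. Then go through the ranks $k$ of window $j$ in decreasing order. For each $k$, list window $j$ and look for a position $p\prec q$ with $L(p)=k$. If there is one, output it and set $q\gets p$.

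Let $\ell$ be the LIS length. Nothing is found for $k>\ell$, and any position of rank $\ell$ qualifies for $k=\ell$. For $1\le k<\ell$, the current $q$ has rank $k+1$ and so has a predecessor of rank $k$. The output is therefore an LIS in reverse order. There are at most $t^2$ rounds and $ts\le2n$ listings, so the time is ${\rm O}((t^2+nF)T)=n^{2+12c^2+{\rm o}(1)}$.

For input order, we use the reversal from~\cite{lis}: run the algorithm on the keys $a'_p=-a_{n+1-p}$ and report each position $p$ as $n+1-p$. This map reverses $\prec$, so it turns a longest chain listed backward into a longest chain of the original input listed forward.
\end{proof}

\subsection{A faster variant}
The next result is not needed for Theorem~\ref{thm:main}. It uses the divide-and-conquer scheme of~\cite{lis,mk}, but finds the middle element by carrying it along as a tag, as in a well-known variant of Hirschberg's method~\cite{hirschberg}.

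\begin{theorem}\label{thm:fast}
The time in Theorem~\ref{thm:output} can be reduced to $n^{3/2+12c^2+{\rm o}(1)}$.
\end{theorem}
\begin{proof}
\textit{Finding a middle element.} Compute the LIS length $\ell$, stop if it is zero, and put $h=\lceil\ell/2\rceil$. Run the length algorithm again with the following invariant. Every seed $(q,k)$, and every finite top $\tau_k=a_q$ below the cap of its scan, represents an increasing subsequence of length $k$ ending at $q$. If $k\ge h$, it carries the $h$th position of that subsequence as a \emph{tag}. The seed $(0,0)$ represents the empty subsequence.

A finite value $\lambda(q)=k$ below the cap comes either from a seed $(q,k)$ or from a top $\tau_{k-1}<a_q$. We preserve the invariant by copying the tag of that source if $k>h$, and by using $q$ as the tag if $k=h$. Buffers treat seeds that differ only in their tags as equal and keep one of them. The tag $p$ of a listed pair $(q,\ell)$ is then the $h$th position of an LIS.

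\textit{Recursive output.} Recurse on the positions before $p$ with keys below $a_p$, output $p$, and recurse on the positions after $p$ with keys above $a_p$. The two LIS lengths are $h-1$ and $\ell-h$. Hence the output is an LIS and the depth is ${\rm O}(\log n)$.

\textit{Cost.} A subproblem is an interval of $N$ positions together with a key range. Its scans skip keys outside that range, and we choose its parameters $F$ and $s$ from $N$. It takes ${\rm O}(N^\gamma)$ time for any fixed $\gamma>3/2+12c^2$. The intervals at each depth are disjoint, so the total is ${\rm O}(n^\gamma\log n)$. Only one search is active at a time. It uses ${\rm O}(1+\sqrt{N\log N}/2^{c\sqrt{\log N}})$ words, and this expression increases with $N$ for large $N$. The stack adds ${\rm O}(\log n)$ words, so~\eqref{eq:space} still holds.
\end{proof}

\section{Consequences and limitations}
With $c=0.201$, Theorems~\ref{thm:length} and~\ref{thm:fast} solve both tasks in ${\rm O}(n^{1.99})$ time and ${\rm O}(\sqrt n/2^{\sqrt{\log n}/5})$ bits. In particular, $\delta=1/5$ works in Theorem~\ref{thm:main} for every $\varepsilon$.

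For the space bound~\eqref{eq:space}, the time exponent in~\cite{mk} is $2+4c^2$. Our exponent $3/2+12c^2$ is smaller for $c<1/4$ and larger for $c>1/4$. The larger coefficient comes from rerunning $\Union$ for every block of $Z$. As in~\cite{mk}, the recursion has $F^{{\rm O}(\log F)}$ calls, a bound that is polynomial only for $F=2^{{\rm O}(\sqrt{\log n})}$. The argument therefore leaves open whether polynomial time is possible with ${\rm O}(n^{1/2-\varepsilon})$ bits.

\end{document}
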